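\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\X}{\mathsf X}
\newcommand{\Y}{\mathsf Y}
\newcommand{\nn}{\mathbf n}
\newcommand{\Ar}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\gh}{\Delta_{\rm gh}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Det}{Det}
\newtheorem{thm}{Theorem}
\newtheorem*{lem}{Lemma}

\title{Three-dimensional strings at second order:\\
Morse indices and one-loop determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The string in $\R^3$ whose action is area plus enclosed volume is
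related, through its equations of motion, to the $SU(2)$ principal
chiral model, the $\CP^1$ model and a spinorial Gross-Neveu model. I
extend this correspondence to the second variations of the actions,
around every closed immersed solution of any genus. An explicit change
of variables splits the $\CP^1$ fluctuation operator into a finite-rank
perturbation of the Jacobi operator of the string, one chiral half of
the ghost operator, and negative modes counted by the genus. This gives
exact formulas for the index and nullity of the Gauss map, and answers
a question of de Carvalho, Cavalcante, Costa-Filho and de Oliveira. For
tori the Gauss map has exactly the volume-preserving index of the
surface. I also show that the zeta-regularized one-loop determinants
factorize, with all anomalies and zero-mode factors included.
\end{abstract}

\section{Introduction}

Equivalences between two-dimensional field theories are often
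statements about field equations alone. Stability and the semiclassical
expansion depend on the action, and one set of equations may come from
very different actions. A good example is the string in $\R^3$ with an
area term and a volume term, whose solutions have constant mean
curvature. Ramos \cite{Ramos} related its solutions to those of the
$SU(2)$ principal chiral model, the $\CP^1$ model and a spinorial
Gross-Neveu model. The first relation is Lawson's correspondence
\cite{Lawson}, and the second is given by the Gauss map
\cite{RuhVilms,Kenmotsu}. It is not obvious that they survive at second
order: the string has one transverse fluctuation, while the $\CP^1$
model has two.

Several partial results are known. In conformal gauge the string is the
pseudodual chiral model \cite{ZM}. This is not quantum equivalent to the
chiral model \cite{Nappi}, although the one-loop divergences agree when
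written in terms of currents \cite{Levine}. Hoare, Iwashita and Tseytlin
\cite{HIT} matched the one-loop fluctuations of the $AdS_5\times S^5$
string and of its Pohlmeyer reduction for several classes of solutions,
including those in $AdS_2\times S^2$. Their setting is the plane or the
cylinder.

On a closed surface of genus $\gamma$, Ejiri and Micallef \cite{EM}
compared the area index of a minimal immersion with the energy index of
the immersion itself. Seemungal and Sharp \cite{SS} extended this to
constant mean curvature. For the Gauss map, Palmer \cite{Palmer} bounded
the energy index below by about $\gamma/2$. De Carvalho, Cavalcante,
Costa-Filho and de Oliveira \cite{CCCO} raised the bound to $\gamma$.
They left open, at the end of their Section 6, whether an inequality of
Ejiri-Micallef type relates the index of the Gauss map to the area
index. Index formulas are available for harmonic maps of finite uniton
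number \cite{Uniton}, but those maps are weakly conformal, and the Gauss
map of a closed string of positive genus is not.

My aim is to give the exact relation among the fluctuation operators of
all these models. Let $L$ be the Jacobi operator of the string, $J_\nn$
that of its Gauss map, and $H$ the mean curvature. I will construct a
non-negative operator $\Pi_-$, of rank at most $3\gamma-3$ when
$\gamma\ge2$, such that
\[
\ind J_\nn=\ind(L+\Pi_-)+\gamma-1,\qquad
\D(J_\nn)=(2H^2)^{\gamma-1}\,\D(L+\Pi_-)\,\D(\gh).
\]
Here $\D$ is the zeta determinant with its zero-mode measure, and $\gh$
is a chiral half of the ghost operator. No symmetry or nondegeneracy of
the solution is assumed. The first identity answers the question of
\cite{CCCO} in its full generality.

The paper is arranged as follows. After fixing notation, I will compute
in the third section the second variation of the string and of the
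chiral model. That part is largely known. The fourth section contains
the new step, a change of variables for the fluctuations of the Gauss
map. I will use it in the fifth section to count unstable modes and in
the sixth to compare determinants, and will close with some comments on
the scope of the results.

\section{A short review of surfaces and their operators}

Let $\Sigma$ be a closed connected oriented surface of genus $\gamma$,
and $\X:\Sigma\to\R^3$ an immersion of constant mean curvature $H>0$.
Write $g$ for the induced metric, $\Ar$ for the area, $\kappa$ for the
Gaussian curvature and $\nn$ for the unit normal. The shape operator is
defined by $d\nn=-d\X\circ K$. Put $K=H+K_0$ with $K_0$ trace-free, so
that $K_0^2=k^2$ is a scalar and $|K|^2=2H^2+2k^2$. The Gauss and Codazzi
equations are
\begin{equation}
\kappa=H^2-k^2,\qquad \dv K_0=0 .\label{GC}
\end{equation}
With the non-negative Laplacian $\Delta$ one has
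\begin{equation}
\Delta\X=-2H\nn,\qquad \Delta\nn=|K|^2\nn,\qquad
\int k^2=H^2\Ar+4\pi(\gamma-1).\label{basic}
\end{equation}
The tensor $K_0$ is the real part of a holomorphic quadratic
differential. For $\gamma\ge1$ it is not identically zero, so the zeros
of $k$ are isolated.

I will call a \emph{background} any pair $(g,K)$ on $\Sigma$ that
satisfies (\ref{GC}) with constant $H>0$. It determines $\X$ locally, up
to a Euclidean motion. If $\X$ exists globally I will speak of a
\emph{closed string}. The operators below involve only $g$ and $K$, and
so make sense for every background.

All bundles are complexified and carry Hermitian products. Let $j$ be
the rotation by a right angle, $T^\pm$ its eigenbundles with eigenvalues
$\pm i$, and $\pi_\pm$ the projections onto them. The tensor $K_0$
anticommutes with $j$, so it exchanges $T^+$ and $T^-$.

Two first-order operators will be needed. The first is
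$Df=\sqrt2\,\pi_+\nabla f$, from functions to sections of $T^+$. It
satisfies
\begin{equation}
D^*D=\Delta,\qquad DD^*=(\nabla^*\nabla+\kappa)|_{T^+}.\label{DD}
\end{equation}
Indeed, $\|\pi_+\nabla f\|=\|\pi_-\nabla f\|$ by Stokes' theorem. For $u$
in $T^+$ one has $D^*u=-\sqrt2\dv u$ and $|{\rm curl}\,u|=|\dv u|$, so
$DD^*$ is the Hodge Laplacian. Thus $\ker D$ consists of the constants,
and $\ker D^*$ of the harmonic fields in $T^+$, which form a space of
dimension $\gamma$.

The second is the conformal Killing operator: $P\xi$ is $\sqrt2$ times
the trace-free symmetric part of $\nabla\xi$. One has
\begin{equation}
P^*S=-\sqrt2\dv S,\qquad P^*P=\nabla^*\nabla-\kappa,\qquad
P(j\xi)=jP\xi.\label{PP}
\end{equation}
Hence $P$ maps $T^\pm$ into the trace-free symmetric tensors with
$jS=\pm iS$. On either half, Riemann-Roch gives
\[
r:=\dim\ker P^*=0,\ 1,\ 3\gamma-3,\qquad
\ell:=\dim\ker P=3,\ 1,\ 0,
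\]
for $\gamma=0$, $\gamma=1$ and $\gamma\ge2$ respectively. I write
$\gh=P^*P|_{T^-}$.

The tensors $K_\pm=\pi_\pm K_0=K_0\pi_\mp$ lie in $\ker P^*$ and have
$|K_\pm|^2=k^2$. By Codazzi,
\begin{equation}
P^*(fK_-)=-\sqrt2\,K_0\pi_+\nabla f=-K_0Df.\label{cod}
\end{equation}
Finally, let $\pr$ be the orthogonal projection onto $\ker P^*$, and
define Hermitian operators $\Pi_\pm$ on complex functions by
\begin{equation}
\ip{\Pi_\pm f}{f}=2\,\|\pr(fK_\pm)\|^2 .\label{Pi}
\end{equation}
They are smoothing and of rank at most $r$, and
\begin{equation}
0\le\Pi_\pm\le2k^2,\qquad \Pi_\pm1=2k^2 .\label{Pione}
\end{equation}

\section{The action principle at second order}

With unit tension the string action is
\[
S={\rm Area}+\frac{2H}3\int d^2x\;\X\cdot(\X_1\times\X_2),
\]
where subscripts on $\X$ denote derivatives. Its second variation along
$\Y=f\nn+\xi$, with $\xi$ tangent, is $\ip{Lf}{f}$ \cite{BdC,SS}, where
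\[
L=\Delta-2H^2-2k^2 .
\]

In conformal gauge, at fixed conformal structure, the area is replaced
by $\frac12\int|d\X|^2$. In conformal coordinates the second variation
becomes
\begin{equation}
\ip{J_\X\Y}{\Y}=\int d^2x\,\Big(|\Y_1|^2+|\Y_2|^2
+2H\,\Y\cdot(\Y_1\times\X_2+\X_1\times\Y_2)\Big).\label{JX}
\end{equation}
The two actions differ by $\frac12\int(s_1-s_2)^2$, where the $s_i$ are
the singular values of $d(\X+t\Y)$. To first order the $s_i-1$ are the
eigenvalues of $t({\rm sym}\nabla\xi-fK)$. This gives the identity of
\cite{EM,SS},
\begin{equation}
\ip{J_\X\Y}{\Y}=\ip{Lf}{f}+\|P\xi-\sqrt2fK_0\|^2.\label{EM}
\end{equation}
It is an identity between differential operators, so it holds for every
background.

Let $G$ be the Green operator of $P^*P$, and put
$F_\pm f=\sqrt2\,GP^*(fK_\pm)$. For $\xi_\pm$ in $T^\pm$ there is an
orthogonal decomposition
\begin{equation}
P\xi_\pm-\sqrt2fK_\pm=P(\xi_\pm-F_\pm f)-\sqrt2\pr(fK_\pm).\label{split}
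\end{equation}
The shift $\xi\to\xi+(F_++F_-)f$ therefore transforms $J_\X$ into
\begin{equation}
(L+\Pi_++\Pi_-)\oplus P^*P.\label{diagX}
\end{equation}

The chiral model brings nothing new at this order, in agreement with
\cite{Levine}. Identify $su(2)$ with $(\R^3,\times)$. The current
$A=2H(\X_2\,dx^1-\X_1\,dx^2)$ is flat and conserved, so locally
$A=h^{-1}dh$. Under $h\to he^{t\Y}$, which makes sense whatever the
holonomy of $h$, it becomes
\[
A_t=A+t\,(d\Y-\Y\times A)
+\tfrac12t^2\big(\Y\times(\Y\times A)-\Y\times d\Y\big)+O(t^3).
\]
The second derivative of $\frac12\int|A_t|^2$ at $t=0$ is
$\int\big(|d\Y|^2+A^\alpha\cdot(\Y\times\partial_\alpha\Y)\big)$, which is
(\ref{JX}). Every statement below about $J_\X$ thus applies to the
chiral model too.

\section{The fluctuations of the Gauss map}

The action of the $\CP^1$ model is $\frac12\int|d\nn|^2$. It also governs
the Gross-Neveu model of \cite{Ramos}. In the gauge where the spinor is
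$(\omega,1)$, the Lagrangian of that model is
\[
-e\,\bar\partial\omega-\bar e\,\partial\bar\omega
+\beta(1+|\omega|^2)^2|e|^2 .
\]
Completing the square in $e$ leaves
$-\beta^{-1}|\bar\partial\omega|^2/(1+|\omega|^2)^2$, which is a multiple
of the $\CP^1$ Lagrangian up to a topological term. The two second
variations differ only by this multiple and by an algebraic block.

A variation of $\nn$ is a tangent field $v$ on $\Sigma$, and the second
variation of the energy is
$\int(|\nabla v|^2-|K|^2|v|^2+|Kv|^2)$. Since $K^2=H^2+k^2+2HK_0$, the
fluctuation operator is
\[
J_\nn=\nabla^*\nabla-H^2-k^2+2HK_0 .
\]
Write $v=u+w$ with $u$ in $T^+$ and $w$ in $T^-$, and set
\[
m=\sqrt2\,H,\qquad b=\sqrt2\,K_0:T^-\to T^+,\qquad \Lambda=(DD^*)^{1/2}.
\]
Then $b^*b=2k^2$, and (\ref{GC}), (\ref{DD}) and (\ref{PP}) give
\begin{equation}
J_\nn=\begin{pmatrix}\Lambda^2-m^2&mb\\ mb^*&\gh-b^*b\end{pmatrix}.
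\label{Jn}
\end{equation}

The idea is to compare this with a string that keeps only one chiral
half of its reparametrizations. For a complex function $f$ and $w$ in
$T^-$, consider the form
\begin{equation}
\ip{Lf}{f}+\|Pw-\sqrt2fK_-\|^2.\label{half}
\end{equation}
By (\ref{cod}) its operator is
\begin{equation}
M=\begin{pmatrix}D^*D-m^2&D^*b\\ b^*D&\gh\end{pmatrix}.\label{M}
\end{equation}
By (\ref{split}), the shift $w\to w+F_-f$ transforms $M$ into
$(L+\Pi_-)\oplus\gh$.

To pass from (\ref{Jn}) to (\ref{M}), let $R=(\Lambda+m)^{-1}$, which
exists because $m>0$, and shift $u\to u+Rbw$. The upper off-diagonal
entry becomes
\[
(\Lambda^2-m^2)Rb+mb=\Lambda b,
\]
and the lower diagonal entry becomes
\[
\gh+b^*\big[-1+(\Lambda-m)R+2mR\big]b=\gh .
\]
Thus $J_\nn$ is transformed into
\begin{equation}
M'=\begin{pmatrix}\Lambda^2-m^2&\Lambda b\\ b^*\Lambda&\gh\end{pmatrix}.
\label{Mprime}
\end{equation}

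Now take the polar decomposition $D=\Lambda U$. The operator $U$ is
unitary from the functions of zero mean onto $(\ker D^*)^\perp$, and it
preserves smoothness in both directions. It satisfies
$U^*\Lambda=D^*$ and $U^*\Lambda^2U=D^*D$. The constants split off from
$M$ with eigenvalue $-m^2$, and $\ker D^*$ splits off from $M'$ with the
same eigenvalue. On the orthogonal complements $U\oplus1$ intertwines
$M$ and $M'$. Hence
\begin{equation}
\text{$M$ and $M'$ have the same spectrum, apart from
$1$ versus $\gamma$ copies of $-m^2$.}\label{spec}
\end{equation}

Collecting the three steps gives the main result. Here $\ind$ is the
number of negative eigenvalues and $\nul$ the dimension of the kernel,
neither of which changes under complexification.

\begin{thm}\label{main}
For every background, the formulas
\begin{equation}
w=w'+F_-f,\qquad u=Uf+u_0+(\Lambda+m)^{-1}bw\label{map}
\end{equation}
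define a linear isomorphism $(f,w',u_0)\mapsto v=u+w$ onto the smooth
complex vector fields. Here $f$ runs over smooth complex functions of
zero mean, $w'$ over smooth sections of $T^-$, and $u_0$ over
$\ker D^*$. In these variables
\begin{equation}
\ip{J_\nn v}{v}=\ip{(L+\Pi_-)f}{f}+\|Pw'\|^2-2H^2\|u_0\|^2.\label{dual}
\end{equation}
In particular,
\begin{equation}
\ind J_\nn=\ind(L+\Pi_-)+\gamma-1,\qquad
\nul J_\nn=\nul(L+\Pi_-)+\ell.\label{index}
\end{equation}
\end{thm}

Only (\ref{index}) needs a further word. By (\ref{Pione}),
$(L+\Pi_-)1=-2H^2$. The functions of zero mean therefore carry the whole
kernel of $L+\Pi_-$ and all but one of its negative modes. The fields
$u_0$ add $\gamma$ negative modes, and $w'$ adds $\ell$ zero modes.

On zero modes the second formula in (\ref{map}) is local. The first row
of $M(f,w)=0$ reads $(\Lambda^2-m^2)Uf+\Lambda bw=0$. This is equivalent
to $Uf+Rbw=(Df+bw)/m$, as one sees by applying $\Lambda+m$.

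\section{The count of unstable modes}

Since $\Pi_\pm\ge0$ and $\Pi_-$ has rank at most $r$,
\[
\ind(L+\Pi_++\Pi_-)\le\ind(L+\Pi_-)\le\ind L\le\ind(L+\Pi_-)+r .
\]
Together with (\ref{diagX}) and (\ref{index}) this gives the comparison
that was sought.

\begin{thm}\label{compare}
For every background,
\[
\ind J_\X\ \le\ \ind J_\nn-\gamma+1\ \le\ \ind L\ \le\
\ind J_\nn-\gamma+1+r .
\]
\end{thm}

The question in \cite{CCCO} concerns surfaces in any three-dimensional
Lie group with a bi-invariant metric, and these are all covered. Let
$\sigma\ge0$ be the sectional curvature of the group. Let $B=H_1+B_0$ be
the shape operator of the surface, with $H_1^2+\sigma>0$ as in
\cite{CCCO}. Left translation identifies the pull-back of $TS^2$ with
$T\Sigma$ and its Levi-Civita connection. It identifies the differential
of the Gauss map with $-(B\pm\sqrt\sigma\,j)$
\cite[Sections 2 and 3]{CCCO}. Write
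$H_1\pm\sqrt\sigma\,j=He^{\theta j}$, and put $K=H+e^{-\theta j}B_0$. Then
$(g,K)$ is a background, and its $L$ is the Jacobi operator
$\Delta-|B|^2-2\sigma$ of the surface. The parallel rotation
$e^{\theta j}$ conjugates $J_\nn$ into the fluctuation operator of the
Gauss map.

More can be said for closed strings, and I assume for the rest of this
section that $\X$ is globally defined and $\gamma\ge1$. Let $i_w$ be the
volume-preserving index, that is, the index of $L$ on functions of zero
mean. From (\ref{basic}) one gets
\[
L(\X\cdot\nn)=2H,\qquad \int\X\cdot\nn=-\Ar/H .
\]
So $\X\cdot\nn$ is a negative direction for $L$, and its $L$-orthogonal
complement consists of the functions of zero mean. Hence
$\ind L=i_w+1$.

A dilation changes the metric conformally, so it satisfies
$P\xi=\sqrt2fK_0$ with $f=\X\cdot\nn$. Therefore
$\Pi_\pm(\X\cdot\nn)=0$. For $\rho=\X\cdot\nn+1/H$ it follows from
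(\ref{Pione}) that
\begin{equation}
\Pi_\pm\rho=-L\rho=\frac{2k^2}H,\qquad
\ip{\Pi_\pm\rho}{\rho}=\frac2{H^2}\int k^2>0.\label{rho}
\end{equation}
Thus $\rho$ is a zero mode of $L+\Pi_-$ on which $\Pi_-$ is positive.
Consequently $L$ is negative definite on the span of $\rho$ and the
negative eigenfunctions of $L+\Pi_-$. This proves
$\ind(L+\Pi_-)\le i_w$.

For a lower bound I use the coordinate functions, as Reilly did
\cite{Reilly}. Translate so that $\int\X=0$. By Stokes' theorem
$\int X^in^j$ is a multiple of $\delta^{ij}$, and its trace is $-\Ar/H$.
Let $x$ and $\nu$ be the components of $\X$ and $\nn$ along any unit
vector. Then
\[
\|\nabla x\|^2=-2H\int x\nu=\tfrac23\Ar,\qquad
\|\nu\|^2=\Ar-\|\nabla x\|^2=\tfrac13\Ar,
\]
and so
\[
\|\nabla x\|^2-2H^2\|x\|^2=-2\|Hx+\nu\|^2 .
\]
The right side is negative, since $\Delta(Hx+\nu)=2k^2\nu$ is not
identically zero. Hence $\Delta-2H^2$ is negative definite on the span
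of $1$ and the three coordinates. By (\ref{Pione}),
$L+\Pi_-\le\Delta-2H^2$, and therefore $\ind(L+\Pi_-)\ge4$.

The normal parts of the Killing fields of $\R^3$ are annihilated by $L$
and by $\Pi_-$. For $\gamma\ge2$ they span six dimensions: a Killing
field with zero normal part would lie in $\ker P=0$, and would then
vanish along a surface. Since $L\rho\ne0$, the function $\rho$ is a
seventh zero mode of $L+\Pi_-$.

For tori the two halves of $\ker P^*$ are spanned by $K_\pm$. Thus
$\Pi_+=\Pi_-=\Pi$ is the rank-one operator
$f\mapsto2k^2\int k^2f\big/\int k^2$. For $s=1,2$ we then have
\[
i_w=\ind L-1\le\ind(L+s\Pi)\le\ind(L+\Pi)\le i_w .
\]
Pairing the equation $(L+s\Pi)f=0$ with $\rho$ gives
$(s-1)\int k^2f=0$, by (\ref{rho}). Taking $s=0$ and $s=2$ shows that
$\ker(L+2\Pi)=\ker L\subset\ker\Pi$. For $s=1$, subtracting a multiple
of $\rho$ from $f$ makes $\Pi f=0$, so
$\ker(L+\Pi)=\ker L\oplus\mathbb C\rho$.

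These facts, with (\ref{diagX}) and (\ref{index}), prove the following.

\begin{thm}\label{closed}
For every closed string of genus $\gamma\ge2$,
\[
\max\{\gamma+3,\ i_w-2\gamma+3\}\le\ind J_\nn\le i_w+\gamma-1,
\qquad \nul J_\nn\ge7 .
\]
For every closed string of genus one,
\[
\ind J_\nn=\ind J_\X=i_w\ge4,\qquad \nul J_\nn=\nul J_\X=\nul L+2 .
\]
\end{thm}

In $\R^3$ this improves the bound $\gamma$ of \cite{CCCO} to $\gamma+3$.
For $\gamma\ge2$ the two lower bounds also combine into
$\ind J_\nn\ge i_w/3+3$, in which the genus does not appear.

\section{The one-loop determinants}

Triangular substitutions have unit Jacobian in finite dimensions, but
they may change a regularized determinant. I will now compute the
change.

Call an operator $\M$ on a Hermitian bundle over $\Sigma$
\emph{admissible} if it is a self-adjoint classical pseudodifferential
operator of order two, with scalar principal symbol $|q|^2$. Let
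$\zeta(z)=\sum|\lambda|^{-z}$, summed over its nonzero eigenvalues, and
let $(e_i)$ be a basis of its kernel. Define
\[
\Det'\M=\exp(-\zeta'(0)),\qquad
\D(\M)=\frac{\Det'\M}{\det\ip{e_i}{e_j}} .
\]
Up to the usual normalization, $\D^{-1/2}$ is the modulus of the
one-loop weight, as a density in the collective coordinates of the
$e_i$. The phase is fixed by the index. Whenever two operators are
related by a substitution, their kernel bases are understood to
correspond under it.

I need the following standard facts \cite{Seeley,KV,CDMP}. Let $Q$ be
admissible and positive, and let $C$ be a classical operator. Then
$\Tr(CQ^{-z})$ is meromorphic, with at most a simple pole at $z=0$, and
it depends smoothly on parameters. Its finite part $\tr^QC$ at $z=0$
satisfies \cite[eq.~(1.6)]{CDMP}
\begin{equation}
\tr^{Q_1}C-\tr^{Q_2}C=-\tfrac12\res\big(C(\log Q_1-\log Q_2)\big).
\label{weights}
\end{equation}
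For an operator of order $-2$, $\res$ is $(2\pi)^{-2}$ times the
integral of the trace of its leading symbol over the unit cotangent
bundle $S^*\Sigma$.

Suppose now that $\M$ acts on a sum $E_1\oplus E_2$. Its block from $E_2$
to $E_1$ has order at most one. Let $c$ be the order-one symbol of that
block, and put
\[
a(\M)=\frac1{8\pi^2}\int_{S^*\Sigma}\tr(c^*c).
\]

\begin{lem}
Let $N$ be a classical operator of order $-1$ whose only nonzero block
maps $E_2$ to $E_1$. Then $\D(\M)\,e^{a(\M)}$ is unchanged when $\M$ is
replaced by $(1+N)^*\M(1+N)$.
\end{lem}

\begin{proof}
Put $\M_s=(1+sN)^*\M(1+sN)$. Since $N^2=0$, its kernel has the basis
$e_i(s)=(1-sN)e_i$, and $\partial_s\M_s=N^*\M_s+\M_sN$. The kernel has
constant dimension, so no eigenvalue crosses zero. Let $p_s$ be the
orthogonal projection onto it, and let $Q_s=|\M_s|+p_s$. This is
positive and differs from $\M_s$ by a smoothing operator.

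On an eigenvector $\phi$ of eigenvalue $\lambda$ one has
$\ip{\partial_s\M_s\phi}{\phi}=\lambda\ip{(N+N^*)\phi}{\phi}$. Hence
\[
\partial_s\zeta_s(z)=-z\Tr\big((N+N^*)(1-p_s)Q_s^{-z}\big)
\]
for large ${\rm Re}\,z$, and then by continuation. Therefore
\[
\partial_s\log\Det'\M_s=\tr^{Q_s}(N+N^*)-\Tr\big(p_s(N+N^*)\big).
\]
Because $\partial_se_i=-Ne_i(s)$, the logarithmic derivative of the Gram
determinant is $-\Tr(p_s(N+N^*))$. It follows that
\[
\partial_s\log\D(\M_s)=\tr^{Q_s}(N+N^*).
\]

Let $Q$ be the block diagonal part of $\M$ plus a large constant. Then
$\tr^Q(N+N^*)=0$. The diagonal blocks of $Q_s-Q$ have order zero. Its
block from $E_2$ to $E_1$ has order-one symbol $c_s=c+s\eta$ on
$S^*\Sigma$, where $\eta$ is the leading symbol of $N$. The operator
$\log Q_s-\log Q$ has order $-1$, and its leading symbol is $|q|^{-2}$
times that of $Q_s-Q$. Now (\ref{weights}) gives
\[
\tr^{Q_s}(N+N^*)=-\frac1{8\pi^2}\int_{S^*\Sigma}2\,{\rm Re}\tr(\eta^*c_s)
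=-\partial_sa(\M_s).\qedhere
\]
\end{proof}

The shifts $F_\pm$ and $Rb$ are classical of order $-1$, so the lemma
applies to all of them. The off-diagonal block of $J_\X$ is
$2K_0\nabla$, for which $\tr(c^*c)=4k^2$. Thus
$a(J_\X)=\frac1\pi\int k^2$, while $a$ vanishes for (\ref{diagX}). The two
halves of $P^*P$ are complex conjugates, so $\D(P^*P)=\D(\gh)^2$ in
conjugate bases.

For the Gauss map, $a(J_\nn)=0$. The blocks $\Lambda b$ and $D^*b$ both
have $\tr(c^*c)=2k^2$, so $a(M')=a(M)$. The lemma, (\ref{spec}), and the
lemma again give
\[
\D(J_\nn)=\D(M')e^{a(M')}=m^{2\gamma-2}\D(M)e^{a(M)}
=m^{2\gamma-2}\D(L+\Pi_-)\D(\gh).
\]
The anomalies of the two shifts have cancelled. Using (\ref{basic}) for
$\int k^2$, one arrives at the following.

\begin{thm}\label{dets}
For every background, with kernel bases related by (\ref{map}) and by
the shift leading to (\ref{diagX}),
\begin{align*}
\D(J_\nn)&=(2H^2)^{\gamma-1}\,\D(L+\Pi_-)\,\D(\gh),\\
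\D(J_\X)&=e^{-H^2\Ar/\pi-4(\gamma-1)}\,\D(L+\Pi_++\Pi_-)\,\D(\gh)^2 .
\end{align*}
\end{thm}

The second line is a global form of the familiar cancellation of
longitudinal modes against ghosts; see \cite{Forini} for that question
in general backgrounds.

What separates these formulas from the Nambu-Goto determinant is
finite-dimensional. Adding a Hermitian smoothing operator $W$ of finite
rank to an invertible $\M$ multiplies $\Det'\M$ by
$|\det(1+\M^{-1}W)|$, provided the sum is invertible \cite{KV}. Applying
this to $L+t$ and letting $t\to0$ gives
\begin{equation}
\Det'(L+W)=\Det'L\ \lim_{t\to0}|t|^{\nul L-\nul(L+W)}
\big|\det\big(1+(L+t)^{-1}W\big)\big|.\label{finite}
\end{equation}
The last determinant has size at most $r$ for the Gauss map, and at most
$2r$ for $J_\X$.

For closed tori it can be evaluated. Write $\Pi=\ip{\cdot}{\phi}\phi$
with $\phi$ real; it is orthogonal to $\ker L$. Let $\rho'$ be the part
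of $\rho$ orthogonal to $\ker L$. By (\ref{rho}) and (\ref{basic}),
$L^{-1}\phi=-\rho'/\ip{\rho}{\phi}$ and $\ip{\rho}{\phi}^2=2\Ar$. Hence
\[
\det\big(1+s(L+t)^{-1}\Pi\big)=1-s-st\,\frac{\|\rho'\|^2}{2\Ar}+O(t^2).
\]
The limit in (\ref{finite}) is thus $1$ for $W=2\Pi$, and
$\|\rho'\|^2/2\Ar$ for $W=\Pi$. As a basis of $\ker(L+\Pi)$ take a basis
of $\ker L$ followed by $\rho$. Its Gram determinant cancels the factor
$\|\rho'\|^2$.

\begin{thm}\label{tori}
For every closed string of genus one, with these bases,
\[
\D(J_\nn)=\frac{\D(L)\,\D(\gh)}{2\Ar},\qquad
\D(J_\X)=e^{-H^2\Ar/\pi}\,\D(L)\,\D(\gh)^2 .
\]
\end{thm}

A flat torus with $K={\rm diag}(2H,0)$, which is a background but not a
closed string, provides a check of Theorem \ref{dets}. There
$L=\Delta-4H^2$, $\gh=\Delta$ and $J_\nn=\Delta\oplus L$. The operator
$\Pi_-$ only moves the eigenvalue $-4H^2$ of $L$ to $-2H^2$, which halves
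the determinant. The zero modes restore this factor. A constant $w$ is
sent to $w+bw/m$, whose squared norm is twice that of $w$, while
(\ref{map}) is isometric on the plane waves in $\ker L$.

In this example $\ind J_\nn=\ind L$, whereas closed tori have
$\ind J_\nn=\ind L-1$. Both bounds on $\ind L$ in Theorem \ref{compare}
are therefore attained in genus one.

\section{Some closing comments}

At second order the models of \cite{Ramos} share one transverse operator
$L$. The conformal gauge string and the chiral model add to it both
chiral halves of the reparametrizations. The $\CP^1$ and Gross-Neveu
models add one half, together with a net number $\gamma-1$ of unstable
modes. Each half brings a ghost determinant and a finite-rank coupling
to the moduli of the worldsheet.

These statements concern the Gaussian fluctuations around a given
solution, regularized with its induced metric. They involve no integral
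over the Weyl factor and no sum over solutions, and they do not assert
an equivalence of the full quantum theories. I have also excluded branch
points, where the induced metric degenerates and the index of $D$ should
acquire a correction. Finally, I do not know which values between the
bounds of Theorem \ref{closed} occur in genus two or higher. By Theorem
\ref{main} this is a question about how the finite-rank operator $\Pi_-$
acts on the spectrum of $L$.

\begin{thebibliography}{99}
\bibitem{Ramos} E. Ramos, \emph{Three-dimensional strings I. Classical
theory}, arXiv preprint (March 1997).
\bibitem{Lawson} H. B. Lawson, Ann. of Math. \textbf{92} (1970) 335.
\bibitem{RuhVilms} E. A. Ruh and J. Vilms, Trans. Amer. Math. Soc.
\textbf{149} (1970) 569.
\bibitem{Kenmotsu} K. Kenmotsu, Math. Ann. \textbf{245} (1979) 89.
\bibitem{ZM} V. E. Zakharov and A. V. Mikhailov, Sov. Phys. JETP
\textbf{47} (1978) 1017.
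\bibitem{Nappi} C. R. Nappi, Phys. Rev. \textbf{D21} (1980) 418.
\bibitem{Levine} N. Levine, \emph{Universal 1-loop divergences for
integrable sigma models}, arXiv:2209.05502.
\bibitem{HIT} B. Hoare, Y. Iwashita and A. A. Tseytlin,
\emph{Pohlmeyer-reduced form of string theory in $AdS_5\times S^5$:
semiclassical expansion}, arXiv:0906.3800.
\bibitem{EM} N. Ejiri and M. Micallef, Adv. Calc. Var. \textbf{1} (2008)
223.
\bibitem{SS} L. Seemungal and B. Sharp, \emph{Index estimates for
constant mean curvature surfaces in three-manifolds by energy
comparison}, arXiv:2411.02932.
\bibitem{Palmer} B. Palmer, Math. Z. \textbf{206} (1991) 563.
\bibitem{CCCO} A. de Carvalho, M. P. Cavalcante, W. Costa-Filho and
D. de Oliveira, \emph{Index estimates for harmonic Gauss maps},
arXiv:2406.09927.
\bibitem{Uniton} \emph{Index, nullity and period forms for harmonic maps
of finite uniton number into compact symmetric spaces},
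arXiv:2612.43556.
\bibitem{BdC} J. L. Barbosa and M. do Carmo, Math. Z. \textbf{185}
(1984) 339.
\bibitem{Reilly} R. C. Reilly, Comment. Math. Helv. \textbf{52} (1977)
525.
\bibitem{Seeley} R. T. Seeley, Proc. Sympos. Pure Math. \textbf{10}
(1967) 288.
\bibitem{KV} M. Kontsevich and S. Vishik, \emph{Determinants of elliptic
pseudo-differential operators}, arXiv:hep-th/9404046.
\bibitem{CDMP} A. Cardona, C. Ducourtioux, J. P. Magnot and S. Paycha,
\emph{Weighted traces on algebras of pseudo-differential operators and
geometry of loop groups}, arXiv:math/0001117.
\bibitem{Forini} V. Forini, V. Giangreco M. Puletti, L. Griguolo,
D. Seminara and E. Vescovi, \emph{Remarks on the geometrical properties
of semiclassically quantized strings}, arXiv:1507.01883.
\end{thebibliography}

\end{document}
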